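\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[Words of infinite order in linear groups]{Words of infinite order in linear groups:\\ polynomial bounds and affine actions}
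\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite symmetric generating set of an infinite virtually solvable linear group of degree $d$ has a word of infinite order whose length is at most polynomial in $d$. The bound is independent of the field, the group and the number of generators, and it is optimal up to the exponent. It extends to all complex linear groups whose Zariski closure has an identity component that is not perfect. This reduces the problem of a polynomial form of Schur's theorem on torsion groups to Zariski-dense subgroups of simple algebraic groups, a case that we leave open. The main step is a fixed point theorem: an affine action on $\C^n$ with finite linear part has a global fixed point as soon as every word of length $n^{O(1)}$ has a fixed point. The proof combines a martingale estimate with the classification of finite simple groups.
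\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group. By a \emph{generating set} of $\Gamma$ we always mean a finite generating set $S$ with $1\in S=S^{-1}$, so that $S^L$ is the ball of radius $L$ in the word metric. A theorem of Schur \cite{S1911a} states that an infinite, finitely generated subgroup of $\GL_d(\C)$ has an element of infinite order. As a consequence of his height gap theorem, Breuillard \cite{B2011} proved a uniform version. There is a least integer $N(d)$ such that, for every field $K$ and every generating set $S$ of an infinite subgroup of $\GL_d(K)$, the ball $S^{N(d)}$ contains an element of infinite order. A different approach, with a bound that also depends on $|S|$, is due to Whang \cite{W2023}.

The dependence on $d$ cannot be removed. In answer to a question of Breuillard, Bartholdi and de Cornulier \cite{BC2006} constructed infinite linear groups, generated by three involutions, with arbitrarily large balls of torsion elements. Their groups are virtually abelian. Thus, already the number $N_{\rm sol}(d)$, which is defined like $N(d)$ but for virtually solvable groups only, tends to infinity, and one would like to know how fast.

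The difficulty is that such a group can have a very large finite quotient whose kernel is abelian. Jordan's theorem controls this quotient only up to a factor of factorial size. One can try to reach the kernel by means of diameter estimates for finite groups. However, the estimates of Helfgott and Seress \cite{HS2014} for alternating groups, and of Halasi, Mar\'oti, Pyber and Qiao \cite{HMPQ2019} for classical groups, are not polynomial in the degree of the smallest complex representation. To our knowledge, no polynomial bound for $N_{\rm sol}(d)$ has been available. We prove one.

\begin{theorem}\label{thm:solvable}
There is an absolute constant $C$ such that, for all $d\geqslant 1$,
\[
d\leqslant N_{\rm sol}(d)\leqslant (2d)^C.
\]
\end{theorem}

\noindent Here and below, $C$ is a positive integer that may change from one statement to the next.

Theorem~\ref{thm:solvable} comes from a result about arbitrary complex linear groups. For a closed subgroup $\GG$ of $\GL_d(\C)$, in the Zariski topology, write $\GG^\circ$ for the identity component and $\GG^{\infty}$ for the last term of the derived series of $\GG^\circ$. For $w\in\GL_d(\C)$, let $\GG_w$ be the Zariski closure of the cyclic group generated by $w$. Note that $\GG_w^\circ$ is nontrivial precisely when $w$ has infinite order.

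\begin{theorem}\label{thm:closure}
There is an absolute constant $C$ with the following property. Let $S$ be a generating set of a subgroup of $\GL_d(\C)$ with Zariski closure $\GG$. Then $\GG^\circ$ is generated by $\GG^\infty$ together with the groups $\GG_w^\circ$ for $w\in S^{(2d)^C}$.
\end{theorem}

\noindent In the virtually solvable case $\GG^\infty$ is trivial, so that short words account for the whole identity component. In general, Theorem~\ref{thm:closure} produces a short word of infinite order whenever $\GG^\circ$ is not perfect. We do not obtain a polynomial bound when $\GG^\circ$ is perfect, and so we do not determine the growth of $N(d)$ itself. What remains can be isolated. Let $N_{\rm sim}(r)$ be the analogue of $N(d)$ for Zariski-dense subgroups of complex simple algebraic groups of adjoint type and rank at most $r$.

\begin{corollary}\label{cor:reduction}
We have $N(d)\leqslant\max\{(2d)^C,\,12d\,N_{\rm sim}(d)\}$. In particular, $N$ has polynomial growth if and only if $N_{\rm sim}$ does.
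\end{corollary}

These results are deduced in Section~\ref{sec:closure} from a fixed point theorem, which is proved in Section~\ref{sec:growth}. An affine action of $\Gamma$ on a complex vector space $V$ has the form $g\cdot z=\pi(g)z+b(g)$, where $\pi$ is a linear representation. We say that the action has \emph{finite holonomy} if $\pi(\Gamma)$ is finite.

\begin{theorem}\label{thm:fixed}
There is an absolute constant $C$ with the following property. Suppose that a group $\Gamma$ with generating set $S$ acts affinely on $\C^n$ with finite holonomy. If every element of $S^{(2n)^C}$ has a fixed point, then $\Gamma$ has a fixed point.
\end{theorem}

\noindent This also applies to groups that are not given as linear groups. The index of the subgroup does not enter the following bound.

\begin{corollary}\label{cor:betti}
Let $S$ be a generating set of $\Gamma$, and suppose that some normal subgroup of finite index in $\Gamma$ has first Betti number $n\geqslant 1$. Then $S^{(2n)^C}$ contains an element of infinite order. In particular, if $\Gamma$ is virtually polycyclic of Hirsch length $h\geqslant 1$, then $S^{(2h)^C}$ contains an element of infinite order.
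\end{corollary}

The idea behind Theorem~\ref{thm:fixed} is to compare two counts. By a theorem of Collins \cite{C2007}, a primitive finite linear group of degree $n$ has $O((n+1)!)$ elements modulo scalars. On the other hand, if an orbit of the affine action spreads out evenly in all directions, then a ball of radius $L$ contains about $L^{cn}$ elements. For $L$ polynomial in $n$, the second count exceeds the first, and this produces a translation. To know that an orbit spreads out evenly in polynomial time, we need information about the action of the holonomy group on $\End(V)$.

\begin{definition}\label{def:tame}
A projective representation $\Gamma\to\PGL(U)$ is \emph{$M$-tame}, where $M$ is a positive integer, if $\End(U)$ has a spanning set with at most $M$ elements that is invariant under conjugation by $\Gamma$. The \emph{depth} $\delta(\Gamma,\Delta)$ of a finite index subgroup $\Delta$ of $\Gamma$ is the least integer $D\geqslant 1$ such that $\Delta\cap S^D$ generates $\Delta$ for every generating set $S$ of $\Gamma$.
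\end{definition}

After some preparation in Section~\ref{sec:basic}, we show in Section~\ref{sec:tame} that a tame constituent can always be reached at polynomial cost.

\begin{theorem}\label{thm:tame}
There is an absolute constant $C$ with the following property. Let $U\neq 0$ be a complex projective representation, with finite image, of a finitely generated group $\Gamma$. Then there are a finite index subgroup $\Delta$ and a nonzero $\Delta$-invariant subspace of $U$ that is $M$-tame as a representation of $\Delta$, where
\[
\delta(\Gamma,\Delta)\,M\leqslant(\dim U)^C.
\]
\end{theorem}

\noindent Both Theorem~\ref{thm:tame} and the theorem of Collins depend on the classification of finite simple groups.

\section{Basic properties}\label{sec:basic}

In this section, we record what happens to word lengths and to affine actions when we pass to a subgroup of finite index. We need the following result on permutation groups.

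\begin{lemma}[Babai and Seress \cite{BS1992}]\label{lem:BS}
Every connected Cayley graph of a permutation group of degree $t$ has diameter at most $\exp\big((1+o(1))\sqrt{t\log t}\,\big)$.
\end{lemma}

\begin{lemma}\label{lem:depth}
Let $\Delta'\leqslant\Delta\leqslant\Gamma$ be subgroups of finite index.
\begin{enumerate}
\item[(i)] We have $\delta(\Gamma,\Delta')\leqslant\delta(\Gamma,\Delta)\,\delta(\Delta,\Delta')$.
\item[(ii)] If $\Delta$ has index $m$, then $\delta(\Gamma,\Delta)\leqslant 2m-1\leqslant m^2$.
\item[(iii)] If $\Delta$ is the kernel of an action of $\Gamma$ on $t\geqslant 2$ points, then $\delta(\Gamma,\Delta)\leqslant\exp(c_1\sqrt{t\log t}\,)$, where $c_1>0$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition. If every coset of $\Delta$ meets $S^D$, then the Schreier generators of $\Delta$ lie in $S^{2D+1}$. In (ii) we may take $D=m-1$, and in (iii) we may take for $D$ the bound from Lemma~\ref{lem:BS}.
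\end{proof}

Consider an affine action $g\cdot z=\pi(g)z+b(g)$ on $V$ with finite holonomy. We always equip $V$ with a Hermitian inner product that is invariant under $\pi$. We have
\begin{equation}\label{eq:cocycle}
b(gh)=b(g)+\pi(g)b(h).
\end{equation}
In particular, $b$ is a homomorphism on $\ker\pi$, and $b(gxg^{-1})=\pi(g)b(x)$ for $x\in\ker\pi$. A subgroup $H$ has a fixed point if and only if $b$ vanishes on $H\cap\ker\pi$. Indeed, a nonzero translation has no fixed point, and in the absence of such translations $H$ acts through a finite group, which fixes the barycentre of any orbit.

The next lemma says that we are free to choose \emph{any} constituent of a restriction.

\begin{lemma}\label{lem:inherit}
Suppose that $\Gamma$ acts on $V$ with finite holonomy, with $\pi$ irreducible, and without a fixed point. Let $\Delta$ have finite index in $\Gamma$, let $W\neq 0$ be invariant under $\pi(\Delta)$, and let $p$ be the orthogonal projection onto $W$. Then $z\mapsto\pi(g)z+p\,b(g)$ is an action of $\Delta$ on $W$ without a fixed point. An element of $\Delta$ that has no fixed point in $W$ has no fixed point in $V$.
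\end{lemma}

\begin{proof}
Since $p$ commutes with $\pi(\Delta)$, the formula defines an action, and $p\colon V\to W$ is equivariant for the affine actions of $\Delta$. This gives the last assertion. The set $b(\ker\pi)$ is nonzero and invariant under $\pi(\Gamma)$, so it spans $V$. Hence $p\,b(x)\neq 0$ for some $x\in\ker\pi$. A positive power of $x$ lies in $\Delta$, and it acts on $W$ as a nonzero translation.
\end{proof}

The following examples show what can be expected in Theorem~\ref{thm:fixed}.

\begin{example}\label{ex:weyl}
Let $\Gamma$ be the affine Weyl group of type $\widetilde A_n$, and let $S$ consist of the identity and the reflections in the $n+1$ walls of a fundamental simplex in $\R^n$. A word of length at most $n$ omits one of the reflections. It therefore fixes a vertex of the simplex and has finite order. Since $\Gamma$ is an infinite, virtually abelian subgroup of $\GL_{n+1}(\R)$, we obtain $N_{\rm sol}(n+1)\geqslant n+1$. \exend
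\end{example}

\begin{example}
Finite holonomy cannot be replaced by unitary holonomy. Embed the free group $F_2$ in $\operatorname{SU}(2)$. The solutions $b\colon F_2\to\C^2$ of \eqref{eq:cocycle} form a space of dimension four, while those that give an action with a fixed point form a space of dimension two. Yet in each of these actions every element has a fixed point, because the identity is the only element of $\operatorname{SU}(2)$ with eigenvalue $1$.

The symmetry of $S$ is needed as well. Two rotations of $\C$ through the angle $2\pi/m$ about distinct centres have no common fixed point, although every positive word of length less than $m$ in them has a fixed point. \exend
\end{example}

\section{Tame constituents}\label{sec:tame}

Throughout this section, a \emph{representation} is a nonzero, finite-dimensional complex projective representation $\rho\colon\Gamma\to\PGL(U)$, with finite image, of a finitely generated group. The preimage of $\rho(\Gamma)$ in $\SL(U)$ is a finite group, whose elements we call \emph{lifts}. It preserves a Hermitian inner product, so $U$ is completely reducible.

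\subsection{Tameness and Clifford theory}

We begin with the closure properties of Definition~\ref{def:tame}, and with our only source of tame representations of degree greater than one.

\begin{lemma}\label{lem:tame}
Let $U$ and $U'$ be representations of $\Gamma$.
\begin{enumerate}
\item[(i)] If $U$ is $M$-tame, then so is every nonzero subspace that is invariant under a finite index subgroup $\Delta$, as a representation of $\Delta$.
\item[(ii)] If $U$ is $M$-tame and $U'$ is $M'$-tame, then $U\otimes U'$ is $MM'$-tame.
\item[(iii)] If the image of $\Gamma$ in $\PGL(U)$ has an abelian normal subgroup that acts irreducibly, then $U$ is $(\dim U)^3$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compress the spanning set by the orthogonal projection onto the subspace. For (ii), take tensor products of the elements of the two spanning sets.

In (iii), put $u=\dim U$, let $A$ be the abelian subgroup, and let $\widetilde A$ be its preimage in $\SL(U)$. The set $\widetilde A$ is invariant under conjugation, it has $u|A|$ elements, and it spans $\End(U)$ by Burnside's theorem. For each $a\in\widetilde A$ there is a character $\chi_a$ of $\widetilde A$ with $xax^{-1}=\chi_a(x)a$ for all $x\in\widetilde A$. If $\chi_a=\chi_{a'}$, then $a^{-1}a'$ is a scalar by Schur's lemma. Lifts of distinct elements of $A$ are thus linearly independent, and $|A|\leqslant u^2$.
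\end{proof}

We use Clifford's theorem \cite{C1937} in the following form.

\begin{lemma}[Clifford]\label{lem:clifford}
Let $\rho\colon\Gamma\to\PGL(U)$ be irreducible, and let $H$ be a normal subgroup of $\rho(\Gamma)$. Then $\Gamma$ transitively permutes the isotypic components of $U$ under the lifts of $H$. Let $m$ be their number, and let $\Gamma_1$ be the stabiliser of one of them. This component is a tensor product $W\otimes U'$ of irreducible representations of $\Gamma_1$, where $\rho^{-1}(H)$ acts irreducibly on $W$ and trivially on $U'$. In particular,
\[
\dim U=m\cdot\dim W\cdot\dim U',
\]
and $m\dim W\geqslant 2$ if $H\neq 1$.
\end{lemma}

Define the \emph{cost} $\kappa(U)$ of a representation $U$ of $\Gamma$ to be the least value of $\delta(\Gamma,\Delta)M$, taken over all finite index subgroups $\Delta$ and all $M$ for which $U$ has a nonzero, $\Delta$-invariant, $M$-tame subspace. Let $f(u)$ be the supremum of the costs of all representations of dimension at most $u$, of all finitely generated groups. Clearly, $f(1)=1$.

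\begin{lemma}\label{lem:cost}
Let $U$, $W$ and $U'$ be representations of $\Gamma$.
\begin{enumerate}
\item[(i)] If $U_1\subseteq U$ is nonzero and invariant under a finite index subgroup $\Gamma_1$, then $\kappa(U)\leqslant\delta(\Gamma,\Gamma_1)\,\kappa(U_1)$, where $U_1$ is viewed as a representation of $\Gamma_1$.
\item[(ii)] We have $\kappa(W\otimes U')\leqslant\kappa(W)\,f(\dim U')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:depth}(i). For (ii), choose $\Delta_1$ and $W_0\subseteq W$ that realise $\kappa(W)$. Then view $U'$ as a representation of $\Delta_1$, and choose $\Delta_2\leqslant\Delta_1$ and $U_0'\subseteq U'$ that realise its cost. Lemmas~\ref{lem:depth}(i) and~\ref{lem:tame}, applied to $\Delta_2$ and $W_0\otimes U_0'$, give the claim.
\end{proof}

\subsection{Almost simple groups}

Suppose now that the image $G$ of $\Gamma$ satisfies $T\leqslant G\leqslant\Aut(T)$ for a nonabelian simple group $T$. For a group of Lie type, \emph{rank} means the rank of the ambient algebraic group, so that all groups of rank at least $9$ are classical. We use the following facts, in which $c,c'>0$ are absolute constants and $T$ is a simple group of Lie type of rank $r$ over $\mathbb F_q$.
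\begin{enumerate}
\item[(F1)] Every nontrivial complex projective representation of $T$ has degree at least $q^{cr}$. This is the theorem of Landazuri and Seitz \cite{LS1974}.
\item[(F2)] We have $|\Aut(T)|\leqslant q^{c'r^2}$ and $|\Out(T)|\leqslant q^{c'r}$.
\item[(F3)] If $r\geqslant 9$, then $T$ has a perfect subgroup $P$ of index at most $q^{c'r}$, with a noncentral normal subgroup $Q$ of prime power order, such that $P/Q$ is quasisimple of Lie type over $\mathbb F_q$ and of rank at least $r-2$.
\end{enumerate}
In (F3), one starts from the parabolic subgroup that stabilises a singular line of the natural module (any line, in the linear case). Then $Q$ is its unipotent radical, and $P$ is the product of $Q$ with the derived subgroup of a Levi factor. For (F2) and (F3), see Kleidman and Liebeck \cite[Chs.~4 and~5]{KL1990}.

Outside the classical groups of large rank, we can reach an invariant line.

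\begin{lemma}\label{lem:line}
There is an absolute constant $c_2$ such that the following holds. Let $U$ be a representation of dimension $u$ with image $G$ as above, on which $T$ acts irreducibly. If $T$ is not of Lie type of rank at least $9$, then $\kappa(U)\leqslant u^{c_2}$.
\end{lemma}

\begin{proof}
A line is $1$-tame, so it suffices to find a subgroup of small depth that preserves a line. Note that $u\geqslant 2$. The kernel of the representation has depth at most $|G|^2$. This settles any finite list of groups $T$, and by (F1) and (F2) it settles the groups of Lie type of rank at most $8$. By the classification, we are left with $T=\Alt(\nu)$, where $\nu$ is as large as we wish. Then $G\leqslant\Sym(\nu)$.

If $u\geqslant 2^{\nu^{3/5}}$, the kernel has depth at most $u$ by Lemma~\ref{lem:depth}(iii). So assume that $u<2^{\nu^{3/5}}$. By Schur \cite{S1911b}, the projective representations of $\Alt(\nu)$ that do not lift to linear ones have degree at least $2^{\lfloor\nu/2\rfloor-1}$. Thus, as a representation of $T$, the space $U$ is a constituent of a Specht module $V_\lambda$, whose dimension $d_\lambda$ is at most $2u$; see \cite{JK1981} for the facts about these modules that we use. Transposing the partition $\lambda$ if necessary, we may assume that its first row, of length $\lambda_1$, is at least as long as its first column.

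If $\lambda_1\leqslant\nu^{4/5}$, the hook length formula gives $d_\lambda\geqslant\nu!/(2\nu^{4/5})^\nu\geqslant 2^\nu$, which is too large. So $\lambda_1>\nu^{4/5}$. Put $j=\nu-\lambda_1\geqslant 1$. We claim that
\begin{equation}\label{eq:tableaux}
d_\lambda\geqslant\binom{\lambda_1}{i}\geqslant\Big(\frac{\lambda_1}{i}\Big)^{i}\qquad\text{for }1\leqslant i\leqslant\min\{j,\lambda_1\}.
\end{equation}
To see this, take a subdiagram of $\lambda$ that consists of the first row and $i$ further cells. Write $1,\ldots,i$ at the start of the first row. Any $i$ of the remaining $\lambda_1$ numbers can then be used to fill the lower cells of a standard tableau, and each such tableau extends to one of shape $\lambda$.

If $j>\nu^{3/5}$, then \eqref{eq:tableaux} with $i=\lceil\nu^{3/5}\rceil$ contradicts $d_\lambda\leqslant 2u$. Hence $j\leqslant\nu^{3/5}$. In particular, $\lambda$ differs from its transpose, so $U$ is the whole of $V_\lambda$, and \eqref{eq:tableaux} with $i=j$ gives $u\geqslant\nu^{j/5}$. Finally, $V_\lambda$ has a nonzero vector that is fixed by $\Sym(\lambda_1)$. The subgroup $\Alt(\lambda_1)$ of $G$ thus preserves a line. Its index is at most $2\nu^j\leqslant u^6$, so its preimage has depth at most $u^{12}$.
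\end{proof}

For classical groups of large rank we do not look for a line. Instead, we restrict to a parabolic subgroup, as Landazuri and Seitz did. Its unipotent radical forces a decomposition that is large enough to pay for the index.

\begin{lemma}\label{lem:index}
In the situation of {\rm (F3)}, every proper subgroup of $P$ has index at least $q^{cr/2}$.
\end{lemma}

\begin{proof}
It suffices to consider a primitive action of $P$ on $x\geqslant 2$ points. We show that $P/Q$ acts nontrivially on some set with $x$ elements. This is clear if $Q$ acts trivially. Otherwise, the centre $Z$ of the image of $Q$ is a nontrivial abelian normal subgroup of a primitive group. It is therefore regular and equal to its own centraliser. Now, $P/Q$ acts on the $x$ elements of $Z$ by conjugation. If this action were trivial, the image of the perfect group $P$ would be $Z$, which is impossible.

It follows that the quasisimple group $P/Q$ has a nontrivial irreducible linear representation of degree at most $x$. This induces a nontrivial projective representation of its simple quotient, and (F1) gives $x\geqslant q^{c(r-2)}\geqslant q^{cr/2}$.
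\end{proof}

\begin{lemma}\label{lem:classical}
There is an absolute constant $c_3$ such that the following holds. Let $U$ be a representation of dimension $u$ with image $G$ as above, where $T$ is of Lie type of rank $r\geqslant 9$. Then there are integers $x\geqslant 2$ and $u'\geqslant 1$ such that
\[
xu'\leqslant u\qquad\text{and}\qquad\kappa(U)\leqslant x^{c_3}f(u').
\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be as in (F3), and let $\Gamma_P$ be the preimage of $P$ in $\Gamma$. By (F2), (F3) and Lemma~\ref{lem:depth}(ii), we have $\delta(\Gamma,\Gamma_P)\leqslant q^{4c'r}$. Write $U$ as a direct sum of subspaces that are irreducible under $P$. Since $Q$ is not central in $P$, there is a summand $U_1$ such that the image of $Q$ in $\PGL(U_1)$ is nontrivial. The centre $H$ of this image is a nontrivial abelian normal subgroup of the image of $P$.

Apply Lemma~\ref{lem:clifford} to $\Gamma_P$, $U_1$ and $H$, and put $w=\dim W$, $u'=\dim U'$ and $x=mw$. Then $x\geqslant 2$ and $xu'\leqslant u$. By Lemma~\ref{lem:tame}(iii), the representation $W$ is $w^3$-tame. Lemma~\ref{lem:cost} yields
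\begin{equation}\label{eq:classical}
\kappa(U)\leqslant q^{4c'r}\,m^2\,w^3\,f(u').
\end{equation}
If $m\geqslant 2$, then $P$ acts nontrivially on the $m$ isotypic components. If $m=1$, then $w\geqslant 2$, so $P$ acts nontrivially on $\End(W)$, and hence on an invariant spanning set with at most $w^3$ elements. In both cases, Lemma~\ref{lem:index} shows that $x^3\geqslant q^{cr/2}$. The claim follows from \eqref{eq:classical}, with $c_3=3+24c'/c$.
\end{proof}

We now assemble these cases. The constant $B$ in the induction hypothesis absorbs the cost of separating isomorphic tensor factors.

\begin{proof}[Proof of Theorem \ref{thm:tame}]
Put $B=\exp(2c_1)$ and $c_4=\max\{3,c_2,c_3\}$, and choose $C$ with $2^{C-c_4}\geqslant B$. Then
\begin{equation}\label{eq:slack}
x^{c_4}\leqslant x^C/B\qquad\text{for all }x\geqslant 2.
\end{equation}
We prove by induction that $f(u)\leqslant u^C/B$ for all $u\geqslant 2$. Together with $f(1)=1$, this gives the theorem.

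By Lemma~\ref{lem:cost}(i), it suffices to bound $\kappa(U)$ for an irreducible representation $U$ of dimension exactly $u$. Let $G$ be its image, let $H$ be a minimal normal subgroup of $G$, and apply Lemma~\ref{lem:clifford}. Write $w=\dim W$ and $u'=\dim U'$.

If $m\geqslant 2$, then $\kappa(U)\leqslant m^2f(u/m)$. This is at most $u^C/B$, by induction if $m<u$ and by \eqref{eq:slack} if $m=u$. If $m=1$ and $u'\geqslant 2$, then also $w\geqslant 2$, and $\kappa(U)\leqslant f(w)f(u')\leqslant u^C/B^2$. We may therefore assume that $H$ acts irreducibly. If $H$ is abelian, then $\kappa(U)\leqslant u^3$ by Lemma~\ref{lem:tame}(iii), and we are done by \eqref{eq:slack}.

It remains to treat $H=T_1\times\cdots\times T_t$, where the $T_i$ are nonabelian simple groups that are permuted by $G$. If an element of $G$ centralises $T_i$, then its lifts commute with the lifts of $T_i$. Indeed, the commutators are scalars, and they define a character of the perfect group $T_i$.

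Suppose that $t\geqslant 2$, and let $\mathcal A_i$ be the semisimple algebra spanned by the lifts of $T_i$. These algebras commute with each other and generate $\End(U)$. So the centre of each consists of scalars, which means that $\mathcal A_i\cong\End(U_i)$ for some space $U_i$ of dimension $u_i\geqslant 2$, and that $U\cong U_1\otimes\cdots\otimes U_t$. The kernel $\Gamma_0$ of the action of $\Gamma$ on $\{T_1,\ldots,T_t\}$ acts by automorphisms on each $\mathcal A_i$. By the Skolem--Noether theorem, the tensor decomposition is therefore one of representations of $\Gamma_0$. Lemma~\ref{lem:depth}(iii) gives $\delta(\Gamma,\Gamma_0)\leqslant\exp(c_1t)\leqslant B^{t-1}$. By Lemma~\ref{lem:cost} and induction,
\[
\kappa(U)\leqslant B^{t-1}\prod_{i=1}^tf(u_i)\leqslant B^{t-1}\prod_{i=1}^t\frac{u_i^C}{B}=\frac{u^C}{B}.
\]

Finally, suppose that $t=1$. The centraliser of $T=T_1$ in $G$ is trivial by Schur's lemma, so $T\leqslant G\leqslant\Aut(T)$. If Lemma~\ref{lem:line} applies, we conclude by \eqref{eq:slack}. Otherwise, Lemma~\ref{lem:classical}, the induction hypothesis and \eqref{eq:slack} give
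\[
\kappa(U)\leqslant x^{c_3}(u')^C\leqslant (xu')^C/B\leqslant u^C/B.\qedhere
\]
\end{proof}

\section{Growth of orbits and fixed points}\label{sec:growth}

In this section, we show that tameness forces the orbits of an action without a fixed point to grow quickly. We choose the origin so that the random walk on its orbit is a martingale. This is a familiar device from the theory of harmonic maps on groups; compare Lee and Peres \cite{LP2013}. We then use a negative power of the distance to a point as a supermartingale, as Peres, Popov and Sousi \cite{PPS2013} do under a similar condition on covariance matrices.

\begin{proposition}\label{prop:growth}
Let $S$ be a generating set of $\Gamma$. Suppose that $\Gamma$ acts affinely, with finite holonomy and without a fixed point, on a space $V$ of dimension $n\geqslant 128$, and that $\pi$ is irreducible and $M$-tame. Then there is a point $o\in V$ such that, for every positive integer $K$,
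\[
\big|S^{KM^{23}}\cdot o\big|\geqslant K^{n/128}.
\]
\end{proposition}

We first construct a random word whose displacement is spread over many directions.

\begin{lemma}\label{lem:block}
Under the assumptions of Proposition~\ref{prop:growth}, one can choose the origin of $V$, rescale the inner product, and find positive integers $k\leqslant 3n^2$ and $R=4nkM^2$ and a random element $h$ of $S^R$ such that
\[
\E\,b(h)=0,\qquad\E\|b(h)\|^2=R,\qquad\|b(h)\|\leqslant R\sqrt k,
\]
and $\E|\langle b(h),z\rangle|^2\leqslant(2R/n)\|z\|^2$ for all $z\in V$.
\end{lemma}

\begin{proof}
The affine maps of $V$ form a space of dimension $n^2+n$. So there are at most $n^2+n+1$ elements of $S$ such that every element of $S$ acts as an affine combination of them. Adding their inverses and the identity, we obtain a symmetric set $S_0\subseteq S$ with $k\leqslant 3n^2$ elements. The set $S_0$ has no common fixed point, and $\pi(S_0)$ is irreducible.

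Let $s$ be uniformly distributed on $S_0$. By strict convexity, a vector that is fixed by $\E\,\pi(s)$ is fixed by all of $\pi(S_0)$, and so it is zero. The affine map $z\mapsto\E(s\cdot z)$ thus has a fixed point, which we take as the origin. Then $\E\,b(s)=0$. Since $b$ does not vanish on $S_0$, we can rescale so that $\E\|b(s)\|^2=1$. In particular, $\|b(s)\|\leqslant\sqrt k$.

Consider the operator $\mathcal E(X)=\E\,\pi(s)X\pi(s)^{-1}$ on $\End(V)$. It is a self-adjoint contraction for the Hilbert--Schmidt norm, and its fixed vectors are the scalars, by strict convexity and Schur's lemma. We claim that every other eigenvalue $\lambda$ satisfies
\begin{equation}\label{eq:gap}
1-\lambda\geqslant\frac{1}{2kM^2}.
\end{equation}
Let $\Omega$ be an invariant spanning set of $\End(V)$ with at most $M$ elements. Then $\End(V)$ is a quotient of the permutation module $\C^\Omega$, so $\lambda$ is an eigenvalue of the random walk on $\Omega$ that is driven by $s$. Let $\varphi$ be a corresponding real eigenfunction with $\sum_y\varphi(y)^2=1$. It has sum zero on each connected component of the Schreier graph. Hence there is a simple path with fewer than $M$ edges from a point where $|\varphi|\geqslant M^{-1/2}$ to a point where $\varphi$ has the opposite sign. The Cauchy--Schwarz inequality along this path gives
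\[
1-\lambda=\frac1{2k}\sum_{g\in S_0}\sum_{y\in\Omega}\big(\varphi(g\cdot y)-\varphi(y)\big)^2\geqslant\frac1{2kM^2},
\]
which is \eqref{eq:gap}.

Let $h=s_1\cdots s_R$, with independent copies $s_j$ of $s$. By \eqref{eq:cocycle},
\[
b(h)=\sum_{j=1}^R\pi(s_1\cdots s_{j-1})\,b(s_j)
\]
is a sum of martingale differences. This gives the first three assertions, and it shows that
\[
\E\,b(h)b(h)^*=\sum_{j=0}^{R-1}\mathcal E^j(\Sigma),\qquad\text{where }\Sigma=\E\,b(s)b(s)^*.
\]
The matrix $\Sigma-I/n$ has trace zero and Hilbert--Schmidt norm at most $1$. By \eqref{eq:gap}, the operator $\sum_{j<R}\mathcal E^j$ has norm at most $4kM^2=R/n$ on the matrices of trace zero. So the operator norm of $\E\,b(h)b(h)^*$ is at most $2R/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Let $o$ be the origin from Lemma~\ref{lem:block}, so that $g\cdot o=b(g)$, and set
\[
\beta=R\sqrt k,\qquad A=n^2\beta^4,\qquad\tau=KA\qquad\text{and}\qquad a=n/128\geqslant 1.
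\]
Let $g_t=h_1\cdots h_t$, with independent copies $h_i$ of $h$. Fix $z\in V$, and for $0\leqslant t\leqslant\tau$ put
\[
Z_t=b(g_t)-z\qquad\text{and}\qquad\Phi_t=A+\frac R2(\tau-t)+\|Z_t\|^2.
\]
We show that $\Phi_t^{-a}$ is a supermartingale.

Fix $t<\tau$, and write $\E_t$ for the expectation conditional on $h_1,\ldots,h_t$. The increment $X=Z_{t+1}-Z_t$ equals $\pi(g_t)b(h_{t+1})$. Since $\pi(g_t)$ is unitary, its conditional law has all the properties listed for $b(h)$ in Lemma~\ref{lem:block}. The variable
\[
Y=\Phi_{t+1}-\Phi_t=2\operatorname{Re}\langle X,Z_t\rangle+\|X\|^2-R/2
\]
therefore satisfies $\E_tY=R/2$. Moreover, $\big|\|X\|^2-R/2\big|\leqslant\beta^2$, while $\Phi_t\geqslant A$ and $\Phi_t\geqslant\|Z_t\|^2$. It follows that
\[
\E_tY^2\leqslant\frac{16R}{n}\|Z_t\|^2+2\beta^4\leqslant\frac{17R}{n}\,\Phi_t
\qquad\text{and}\qquad
\frac{|Y|}{\Phi_t}\leqslant\frac{2\beta}{\sqrt A}+\frac{\beta^2}{A}\leqslant\frac1n.
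\]
As $(1-1/n)^{-a-2}\leqslant 2$ and $a+1\leqslant 2a$, Taylor's formula gives $(1+y)^{-a}\leqslant 1-ay+2a^2y^2$ for $|y|\leqslant 1/n$. With $y=Y/\Phi_t$, we obtain
\[
\E_t\Phi_{t+1}^{-a}\leqslant\Phi_t^{-a}\Big(1-\frac{aR}{\Phi_t}\Big(\frac12-\frac{34a}{n}\Big)\Big)\leqslant\Phi_t^{-a},
\]
as claimed.

On the event $b(g_\tau)=z$ we have $\Phi_\tau=A$, whereas $\Phi_0\geqslant\tau=KA$. Thus
\[
\mathbb P\big(b(g_\tau)=z\big)\leqslant A^a\,\E\,\Phi_\tau^{-a}\leqslant A^a\,\Phi_0^{-a}\leqslant K^{-a}.
\]
Since $z$ was arbitrary, $g_\tau\cdot o$ takes at least $K^a$ values. Finally, $n\geqslant 128$ and $M\geqslant n^2$, so the word $g_\tau$ has length at most
\[
R\tau=Kn^2k^2R^5\leqslant 9\cdot 12^5\,Kn^{21}M^{10}\leqslant Kn^{25}M^{10}\leqslant KM^{23}.\qedhere
\]
\end{proof}

The opposite count comes from the sharp form of Jordan's theorem. Collins \cite{C2007} proved that, for $n\geqslant 71$, every finite subgroup of $\GL_n(\C)$ has an abelian normal subgroup of index at most $(n+1)!$. Recall that an irreducible linear group is \emph{primitive} if it does not permute the summands of any nontrivial direct sum decomposition. The abelian normal subgroups of such a group consist of scalars. Using Jordan's original theorem in the remaining dimensions, we have the following.

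\begin{lemma}[Jordan, Collins]\label{lem:jordan}
There is a positive integer $c_0$ such that the image in $\PGL_n(\C)$ of any primitive finite subgroup of $\GL_n(\C)$ has order at most $c_0(n+1)!$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Suppose that $\Gamma$ has no fixed point in $V=\C^n$. We look for a short word without a fixed point. The action is a product of actions on irreducible summands of $\pi$, and one of these has no fixed point. We may therefore assume that $\pi$ is irreducible.

Let $C_0$ be the constant from Theorem~\ref{thm:tame}. By that theorem and Lemma~\ref{lem:tame}(i), there are a finite index subgroup $\Delta_1$ and an irreducible, $M$-tame, $\Delta_1$-invariant subspace $V_1$, with $\delta(\Gamma,\Delta_1)M\leqslant n^{C_0}$. Among the direct sum decompositions of $V_1$ whose summands are permuted by $\Delta_1$, choose one with the most summands. Let $W$ be a summand, let $\Delta$ be its stabiliser in $\Delta_1$, and put $w=\dim W$. Then $\Delta$ has index at most $n$ in $\Delta_1$, and its representation on $W$ is irreducible, primitive and $M$-tame. By Lemma~\ref{lem:depth}, the set
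\[
S_1=\Delta\cap S^{n^{C_0+2}}
\]
is a generating set of $\Delta$. By Lemma~\ref{lem:inherit}, the group $\Delta$ acts affinely on $W$ without a fixed point, and it suffices to find a short word in $S_1$ that has no fixed point in $W$.

We claim that the elements of $S_1^L$ induce more than $c_0(w+1)!$ distinct affine maps of $W$, where
\[
L=\max\big\{c_0\cdot 128!\,,\ 2c_0\,n^{128}M^{23}\big\}.
\]
The image of $\Delta$ in the affine group of $W$ is infinite, so its ball of radius $L$ has more than $L$ elements. This proves the claim for $w<128$. For $w\geqslant 128$, Proposition~\ref{prop:growth} with $K=2c_0w^{128}$ gives at least $2c_0w^w>c_0(w+1)!$ maps.

By Lemma~\ref{lem:jordan}, two of these maps have proportional linear parts. Their quotient is given by an element $g\in S_1^{2L}$ that acts on $W$ as a map $z\mapsto\zeta z+v$ other than the identity. If $\zeta=1$, then $g$ has no fixed point. If $\zeta\neq 1$, then $g$ is a homothety with a unique fixed point $z_0$, and some $s\in S_1$ moves $z_0$. Now $sgs^{-1}$ is a homothety with the same ratio and a different centre, so $sgs^{-1}g^{-1}$ is a nonzero translation.

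In either case, we have an element without a fixed point whose length with respect to $S$ is at most $(4L+2)\,n^{C_0+2}$. As $M\leqslant n^{C_0}$, this is at most $(2n)^C$ for an absolute constant $C$.
\end{proof}

\section{Zariski closures and words of infinite order}\label{sec:closure}

To apply Theorem~\ref{thm:fixed}, we turn an abelian quotient of a finite index subgroup into an affine action of the whole group. In this section, $C_1$ denotes the constant from Theorem~\ref{thm:fixed}.

\begin{lemma}\label{lem:extend}
Let $S$ be a generating set of $\Gamma$, let $\Gamma_0$ be a normal subgroup of finite index, and let $\pi\colon\Gamma\to\GL_n(\C)$ be trivial on $\Gamma_0$. Suppose that $\phi\colon\Gamma_0\to\C^n$ is a nonzero homomorphism with $\phi(gxg^{-1})=\pi(g)\phi(x)$ for all $g\in\Gamma$ and $x\in\Gamma_0$. Then there is a $w\in S^{(2n)^{C_1}}$ such that $\phi(w^j)\neq 0$ for every $j\geqslant 1$ with $w^j\in\Gamma_0$.
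\end{lemma}

\begin{proof}
Since $\Gamma/\Gamma_0$ is finite, $H^2(\Gamma/\Gamma_0,\C^n)=0$. By the inflation--restriction sequence, $\phi$ extends to a map $b\colon\Gamma\to\C^n$ that satisfies \eqref{eq:cocycle}. The resulting affine action has finite holonomy. It has no fixed point, because $x\in\Gamma_0$ acts as the translation by $\phi(x)$. Theorem~\ref{thm:fixed} provides a $w\in S^{(2n)^{C_1}}$ without a fixed point, and no positive power of such an element acts trivially.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
Let $\Gamma_0$ be the given subgroup, and apply Lemma~\ref{lem:extend} to the natural map $\Gamma_0\to H_1(\Gamma_0,\C)\cong\C^n$, with $\Gamma$ acting by conjugation. A virtually polycyclic group of Hirsch length $h\geqslant 1$ has a normal poly-$\Z$ subgroup of finite index, and the first Betti number of this subgroup lies between $1$ and $h$.
\end{proof}

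The first Betti numbers of the finite index subgroups of a linear group are not bounded in terms of its degree. We therefore work with abelian quotients of the Zariski closure instead. For the standard facts on algebraic groups used below, see Borel \cite{B1991}.

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Let $\Gamma$ be the group generated by $S$. Let $\KK_L$ be the subgroup generated by $\GG^\infty$ and the groups $\GG_w^\circ$ with $w\in S^L$. It is a closed connected subgroup of $\GG^\circ$, and $s\KK_Ls^{-1}\subseteq\KK_{L+2}$ for $s\in S$. Put $L_0=(2d^2)^{C_1}$. Since $\dim\GG\leqslant d^2$, there is an $L$ with $L_0\leqslant L\leqslant L_0+2d^2$ and $\KK_L=\KK_{L+2}$. The group $\KK=\KK_L$ is normalised by $\Gamma$, and hence by $\GG$. It suffices to prove that $\KK=\GG^\circ$.

Suppose not. Then $\GG^\circ/\KK$ is nontrivial, connected and solvable, so it has a nontrivial abelianisation. This is the direct product of a torus and a vector group, and both factors are invariant under conjugation by $\GG$. Projecting to a nontrivial factor $\mathbf A$, we obtain a surjective $\GG$-equivariant homomorphism $\psi\colon\GG^\circ\to\mathbf A$ that is trivial on $\KK$. The group $\GG^\circ$ acts trivially on $\mathbf A$, and $n=\dim\mathbf A\leqslant d^2$. The subgroup $\Gamma_0=\Gamma\cap\GG^\circ$ is normal and of finite index in $\Gamma$, and it is dense in $\GG^\circ$. Thus $\psi(\Gamma_0)$ is an infinite, finitely generated abelian group, and it contains an element $y$ of infinite order.

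If $\mathbf A\cong\C^n$, then $\Gamma$ acts on it linearly, and we let $\phi$ be the restriction of $\psi$ to $\Gamma_0$. If $\mathbf A\cong(\C^\times)^n$, then $\Gamma$ acts through $\GL_n(\Z)$, and some coordinate of $y$ is not a root of unity. As the additive group $\C$ is divisible, there is a homomorphism of abstract groups $\C^\times\to\C$ that does not vanish at this coordinate. Applying it to each coordinate gives a $\GL_n(\Z)$-equivariant homomorphism $\mathbf A\to\C^n$, and we let $\phi$ be its composition with $\psi$ on $\Gamma_0$.

In both cases, Lemma~\ref{lem:extend} applies and gives an element $w\in S^{L_0}$. Some positive power $w^j$ lies in $\GG_w^\circ\subseteq\KK$. But then $w^j\in\Gamma_0$ and $\phi(w^j)=0$, a contradiction.
\end{proof}

In positive characteristic, unipotent matrices have finite order, and Burnside's classical trace argument is enough.

\begin{lemma}\label{lem:charp}
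Let $K$ be a field of positive characteristic, and let $S$ be a generating set of a subgroup $\Gamma$ of $\GL_d(K)$. If all elements of $S^{2d^2}$ have finite order, then $\Gamma$ is finite.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Let $\rho$ be a composition factor of $K^d$, of degree $m$. By Burnside's theorem, the algebra of $m\times m$ matrices has a basis $\rho(w_1),\ldots,\rho(w_{m^2})$ with $w_1=1$ and $w_i\in S^{m^2-1}$. The traces of $\rho(sw_iw_j)$, for $s\in S$, are sums of roots of unity, so they lie in a finite subfield $K_0$. Since the trace form is nondegenerate, the $K_0$-span of the basis is stable under multiplication by $\rho(S)$. Hence $\rho(\Gamma)$ is finite. It follows that $\Gamma$ has a unipotent subgroup of finite index. This is a finitely generated nilpotent torsion group, and so it is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solvable}]
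The lower bound is trivial for $d=1$, and it is Example~\ref{ex:weyl} for $d\geqslant 2$. For the upper bound, Lemma~\ref{lem:charp} allows us to assume that the characteristic is zero. The entries of the generators then lie in a finitely generated field, which embeds in $\C$. For an infinite virtually solvable group, $\GG^\circ$ is nontrivial and $\GG^\infty$ is trivial. By Theorem~\ref{thm:closure}, some $w\in S^{(2d)^C}$ has $\GG_w^\circ\neq 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reduction}]
As before, it suffices to consider an infinite subgroup $\Gamma$ of $\GL_d(\C)$. By Theorem~\ref{thm:closure}, we may assume that $\GG^\circ$ is perfect. Dividing $\GG^\circ$ by its solvable radical, and the result by its centre, we obtain a nontrivial product of simple groups of adjoint type, of total rank at most $d$. Let $\mathbf H$ be one of the factors. The group $\Gamma$ permutes the factors, and $\mathbf H$ has at most six outer automorphisms. So the subgroup $\Delta$ of those elements that normalise $\mathbf H$ and induce an inner automorphism of it has index at most $6d$. It contains $\Gamma\cap\GG^\circ$, and therefore it has a Zariski-dense image in $\mathbf H$. By Lemma~\ref{lem:depth}(ii), it is generated by $\Delta\cap S^{12d}$, which proves the inequality. Conversely, a simple group of rank $r$ has dimension at most $4r^2$, so the adjoint representation gives $N_{\rm sim}(r)\leqslant N(4r^2)$.
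\end{proof}

\section{Concluding remarks}

The main question that we leave open is whether $N_{\rm sim}(r)$, and with it $N(d)$, has polynomial growth. The proof of Corollary~\ref{cor:reduction} works with any one of the simple factors. Our bounds are thus polynomial unless $\GG^\circ$ is perfect and all of its simple quotients are classical groups of large rank. In that case there is no finite holonomy group to which the classification could be applied, and we do not know what should replace Theorem~\ref{thm:tame}.

We have made no attempt to optimise the exponents, and those produced by our proofs are large. The best lower bound that we have is the linear one from Example~\ref{ex:weyl}. Does Theorem~\ref{thm:fixed} hold with words of length $O(n)$? What is the true exponent of $N_{\rm sol}(d)$?

Finally, the statement of Theorem~\ref{thm:fixed} is elementary, but our proof uses the classification of finite simple groups twice. It would be interesting to find a proof that does without it.

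\end{document}
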